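\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cla}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Int}{\mathsf{Int}}
\newcommand{\Kfour}{\mathsf{K4}}
\newcommand{\Sfour}{\mathsf{S4}}
\newcommand{\Grz}{\mathsf{Grz}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\No}{\mathrm{No}}
\newcommand{\Rt}{\mathrm{Root}}
\newcommand{\Link}{\mathrm{Link}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\clk}{\mathsf{clk}}
\newcommand{\flg}{\mathsf{flg}}
\newcommand{\spine}{\mathsf{spine}}
\newcommand{\sw}{\mathsf{sw}}
\newcommand{\bn}{{\sim}}
\newcommand{\eps}{\varepsilon}
\newcommand{\coNP}{\textup{coNP}}

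\title{Undecidability of Interpolant Existence in\\ Transitive Modal and Superintuitionistic Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the existence of Craig interpolants can be undecidable in decidable, finitely axiomatisable transitive modal and superintuitionistic logics. This answers questions of Kurucz, Wolter and Zakharyaschev. We construct two axioms. Added to intuitionistic logic or, after translation, to $\Kfour$, $\Sfour$, $\Grz$ or $\GL$, each gives a logic with the finite model property and a $\Sigma^0_1$-complete interpolant existence problem. The first axiom is purely implicational and gives subframe logics. The second gives \coNP-complete logics of finite width. For finitely axiomatisable superintuitionistic logics, the two restrictions together put interpolant existence in \coNP. The constructions build on the analysis of interpolation failure by cells and shadows due to Kontchakov, Kuijer and Wolter.
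\end{abstract}

\section{Introduction}

A Craig interpolant for an implication $\varphi\to\psi$ in a logic $L$ is a formula $\theta$ in the shared variables of $\varphi$ and $\psi$ for which $\varphi\to\theta$ and $\theta\to\psi$ belong to $L$~\cite{Craig}. Many logics do not provide one for every valid implication. Among the continuum of consistent superintuitionistic logics, for instance, only seven do~\cite{Maksimova}. In the others, the question has to be asked for each implication separately. This is the \emph{interpolant existence problem} (IEP) for $L$.

The IEP can be harder than validity, but it is decidable for a range of modal logics. In particular, Kurucz, Wolter and Zakharyaschev~\cite{KWZlinear} proved that it is in \coNP{} for every finitely axiomatisable extension of $\mathsf{K4.3}$, that is, for transitive logics of width one. Their work raises the following question:
\begin{quote}
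\emph{Can a decidable logic above $\Kfour$, or even above $\GL$, have an undecidable IEP?}
\end{quote}
They also ask about finitely axiomatisable cofinal subframe logics, all of which are decidable, and about superintuitionistic logics. We give undecidable examples in all these classes.

For an intuitionistic formula $\alpha$ with G\"odel translation $\alpha^*$, the \emph{five logics of $\alpha$} are
\[
\Int+\alpha,\qquad \Kfour\oplus\alpha^*,\qquad \Sfour\oplus\alpha^*,\qquad \Grz\oplus\alpha^*,\qquad \GL\oplus\alpha^*.
\]

\begin{thm}\label{thm:subframe}
There is a formula $\alpha_1$, with $\to$ as its only connective, whose five logics are decidable subframe logics with a $\Sigma^0_1$-complete IEP.
\end{thm}

\begin{thm}\label{thm:width}
There is a formula $\alpha_2$ whose five logics have finite width and the polynomial model property, are \coNP-complete, and have a $\Sigma^0_1$-complete IEP.
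\end{thm}

In both theorems, the conclusion $\psi$ and the set of variables in the input can be fixed. Since the logics are decidable, it follows that no computable function of the input bounds the size of a smallest interpolant. Table~\ref{tab} compares the results with the case of width one.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\toprule
\textbf{finitely axiomatisable logics} & \textbf{validity} & \textbf{IEP} & \\
\midrule
all extensions of $\mathsf{K4.3}$ & in \coNP & in \coNP & \cite{KWZlinear}\\
some subframe logics & decidable & $\Sigma^0_1$-complete & Thm.~\ref{thm:subframe}\\
some logics of finite width & \coNP-complete & $\Sigma^0_1$-complete & Thm.~\ref{thm:width}\\
all subframe si-logics of finite width & in \coNP & in \coNP & Prop.~\ref{prop:both}\\
\bottomrule
\end{tabular}
\caption{Validity and interpolant existence; `si' stands for `superintuitionistic'. The two middle rows hold above each of $\Int$, $\Kfour$, $\Sfour$, $\Grz$ and $\GL$.}\label{tab}
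\end{table}

Our starting point is an idea that Kontchakov, Kuijer and Wolter~\cite{KKW} use to count interpolants. They group complete types into \emph{cells} whose members agree on the shared signature $\sigma$, and show that interpolation fails only within cells. For locally tabular logics, compatibility within a cell is determined by \emph{shadows}: the frames, with their $\sigma$-valuations, that remain when the other variables are forgotten. A shadow retains information that $\sigma$-formulas cannot detect, such as the number of indistinguishable successors of a point.

We use this information to control a computation. Each point gets a \emph{rank}, which counts the copies of a fixed chain above it. The copies are $\sigma$-indistinguishable, so a cell can contain points of different ranks. Axioms, however, can refer to ranks. We arrange that a point of a suitable rank performs one step of a machine and leaves the result at points whose ranks require no further step. The computation can therefore stop in any single model, as the finite model property demands. But if a model of $\varphi$ and a countermodel of $\psi$ lie in one cell, then each result reappears at a rank that requires the next step. So $\varphi\to\psi$ has an interpolant exactly when the machine halts.

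\subsection{Related work}

\paragraph{Interpolant existence.}
The IEP is decidable for the guarded and two-variable fragments~\cite{JW}, modal logics with nominals~\cite{AJMOW}, and weak $\Kfour$ and the difference logic~\cite{KWZweak}; see~\cite{KWZsurvey} for a survey. The closest negative result we know is its undecidability for two-variable first-order logic with two equivalence relations~\cite{WZ}. We know of no earlier example among decidable transitive unimodal or superintuitionistic logics. The criterion in Lemma~\ref{lem:cell} is the intuitionistic form of a folklore result used throughout this literature. From~\cite{KKW} we take the distinction between what a cell determines and what only a shadow determines; we do not need the density estimates.

\paragraph{Undecidable calculi.}
Undecidable superintuitionistic calculi go back to Shehtman~\cite{Shehtman}. Representing counters by the parts of descending chains or ladders that a point sees is a standard method~\cite[Chapter~16]{CZ}, and our ladder is that of Rieger and Nishimura~\cite{Nishimura}. The difficulty here is to keep the logic itself decidable. The interplay of two separately harmless families of rules in Section~\ref{sec:width} resembles that of functional and inclusion dependencies~\cite{CV}.

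\paragraph{Selective filtration.}
Decidability in Theorem~\ref{thm:subframe} comes from the finite model property of subframe logics~\cite{McKay,Fine85,Zakh}. The selection of maximal points in Section~\ref{sec:width} is Fine's technique~\cite{Fine74,Fine85}. Proposition~\ref{prop:both} adapts the small bisimilar model arguments of~\cite{KWZlinear,KWZweak}.

\section{Preliminaries}

We follow~\cite{CZ}. Formulas are intuitionistic unless called modal, and are interpreted in posets with upward closed valuations. We say that $x$ \emph{sees} $y$, or $y$ is \emph{above} $x$, if $x\le y$, and put ${\uparrow}x=\{y\mid x\le y\}$. Maximal points of the whole poset are \emph{final}. A poset has \emph{width} at most $N$ if no ${\uparrow}x$ contains an antichain of $N+1$ points. The translation $\alpha^*$ prefixes all variables and implications in $\alpha$ with $\Box^+$, where $\Box^+\chi=\chi\wedge\Box\chi$. We use the following standard facts.

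\begin{enumerate}[label=(F\arabic*)]
\item If $\theta\in\Int+\alpha$, then $\theta^*\in\Kfour\oplus\alpha^*$. A transitive Kripke frame validates $\alpha^*$ iff its poset of clusters validates $\alpha$. If a poset $(X,\le)$ has no infinite ascending chains, then $(X,\le)$ validates $\Grz$ and $(X,<)$ validates $\GL$.

\item A superintuitionistic logic, or a normal extension of $\Kfour$, is a \emph{subframe logic} if its general frames are closed under subframes. Such logics have the finite model property. Superintuitionistic ones are canonical, so every subposet of their canonical frame validates them. The logics $\Kfour$, $\Sfour$, $\Grz$, $\GL$, and extensions of $\Int$ by implicational axioms, are subframe logics~\cite{Fine85,Zakh}, \cite[Section~11.3]{CZ}.

\item The canonical frame of $\Int+\alpha$ is an Esakia space in which $\alpha$ is true under all \emph{admissible} valuations, that is, valuations by clopen upsets. An Esakia space is compact, and its principal upsets and downsets are closed. If $x\not\le y$, then some clopen upset contains $x$ but not $y$. Each point of a closed set lies between a minimal and a maximal point of that set~\cite{Esakia}.

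\item A poset or Esakia space has width at most $N$ iff it validates $\mathit{bw}_N=\bigvee_{i=0}^N(p_i\to\bigvee_{j\ne i}p_j)$.
\end{enumerate}

If $\alpha$ is implicational, then all five logics of $\alpha$ are subframe logics, and hence decidable. Indeed, for a subframe $Y$, the map $U\mapsto\{x\mid{\uparrow}x\cap Y\subseteq U\}$ embeds the admissible upsets of $Y$ into those of the whole frame and preserves $\to$. (In a modal frame, $\le$ is the reflexive closure of the accessibility relation.) So validity of $\alpha^*$ passes to subframes.

\subsection{Descriptions}

A \emph{description} is built from formulas using $\wedge$, $\vee$, Boolean negation $\bn$ and $\Diamond$, where $\Diamond\xi$ is true at $x$ iff $\xi$ is true at some $y\ge x$. In descriptions, $\Box$ abbreviates $\bn\Diamond\bn$, and $\Rightarrow$, $\Leftrightarrow$ are Boolean. From a description $\xi$ we can compute a formula $\No(\xi)$ in the same variables such that, in all models,
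\[
x\models\No(\xi)\quad\text{iff}\quad\text{no $y\ge x$ satisfies $\xi$}.
\]
To do so, recursively replace each $\Diamond\eta$ by $\bn\No(\eta)$, write the result as $\bigvee_i(\chi_i\wedge\bn\chi_i')$ with formulas $\chi_i,\chi_i'$, and take $\bigwedge_i(\chi_i\to\chi_i')$. In particular, every description is a Boolean combination of formulas in the same variables.

\subsection{Monotone Machines}

A \emph{monotone machine} has a finite set $J$ of coordinates and a finite set $\Delta$ of commands. Each $\delta\in\Delta$ has an \emph{increment} $\eps^\delta\in\{0,1\}^J$ and a \emph{guard}, which is a set of constraints $v_i+r\le v_j$ with $i,j\in J$ and $r\in\{0,1\}$. The guards are mutually exclusive. From $v\in\mathbb N^J$, the machine moves to $v+\eps^\delta$ if $v$ satisfies the guard of $\delta$. It halts if $v$ satisfies no guard.

\begin{lem}\label{lem:machine}
There are a monotone machine with two distinguished coordinates $\clk$ and $\flg$, and a computable assignment of initial vectors to inputs $e\in\mathbb N$, such that
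\begin{enumerate}
\item every guard contains $v_\clk\le v_\flg$, and every command increments $\clk$ and $\flg$;
\item every initial vector $v$ satisfies some guard, and $3\le v_j\le v_\clk=v_\flg$ for all $j$;
\item the set of inputs with a finite run is $\Sigma^0_1$-complete.
\end{enumerate}
\end{lem}

\begin{proof}
Take a counter machine with a $\Sigma^0_1$-complete halting problem~\cite{Minsky} and a non-halting initial state. For each state, add a counter that holds $1$ when this state is current and $0$ otherwise. Represent each counter as the difference of two coordinates, so that a decrement becomes an increment of the second one. Introduce a command for each non-halting state and each outcome of its zero test, if it has one. The guard says that the counter of this state is positive, those of the other states are not, and the test has the given outcome. Finally, add $3$ to all initial values, and add $\clk$ and $\flg$ as prescribed.
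\end{proof}

We fix this machine. Given $e$, we index its run $u^{t_0},u^{t_0+1},\dots$ by the value of the \emph{clock} $\clk$. Thus $3\le u^t_j\le t=u^t_\clk=u^t_\flg$. The command applicable to $u^t$, if any, is $\delta^t$.

\section{Craig Interpolants and Cells}

Let $L$ be a superintuitionistic logic and $\sigma$ a finite set of variables. For points of the canonical model of $L$, write $x\equiv_\sigma y$ if they satisfy the same $\sigma$-formulas, and hence the same $\sigma$-descriptions. The equivalence classes are called \emph{cells}. They correspond to the cells of~\cite{KKW} without a depth bound.

\begin{lem}[cell criterion]\label{lem:cell}
Let $\sigma$ be the set of variables shared by $\varphi$ and $\psi$.
\begin{enumerate}
\item If $x\equiv_\sigma x'$ and $x\le y$, then $x'$ sees a point in the cell of $y$.
\item If $\varphi\to\psi$ has no interpolant in $L$, then some cell contains a point satisfying $\varphi$ and a point refuting $\psi$.
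\end{enumerate}
\end{lem}

\begin{proof}
Suppose that all $\sigma$-consequences of a set $\Gamma$ in $L$ are true at $y$. We claim that $\Gamma$ is true somewhere in the cell of $y$. Otherwise, by the prime filter theorem, $\Gamma\vdash_L\theta\to\theta'$ for $\sigma$-formulas $\theta$ true at $y$ and $\theta'$ false at $y$. This contradicts the assumption.

For (1), let $\Gamma$ be the theory of $x'$. For (2), the $\sigma$-consequences of $\varphi$ do not entail $\psi$, so they are true at some $y$ refuting $\psi$. Take $\Gamma=\{\varphi\}$.
\end{proof}

Both main theorems are proved by checking the two hypotheses of the next lemma.

\begin{lem}[reduction to a single cell]\label{lem:reduction}
Let $\Phi_e$, computable from $e$, and $\Psi$ be descriptions whose common variables lie in $\sigma$, and let $\Rt$ be a $\sigma$-description. Suppose that the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
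\item If $w_1\equiv_\sigma w_2$, $w_1\models\Phi_e$ and $w_2\models\Psi$ in the canonical model of $\Int+\alpha$, then the run on $e$ is infinite.
\item If the run on $e$ is infinite, then, for each $d$ and each choice of $\le$ or $<$ as the accessibility relation, there are two rooted intuitionistic models whose roots agree on modal $\sigma$-formulas of depth at most $d$ and satisfy $\Phi_e$ and $\Psi$, respectively. Their posets validate $\alpha$ and have no infinite ascending chains, and $\Rt$ holds exactly at their roots.
\end{enumerate}
Then the IEP is $\Sigma^0_1$-complete for each of the five logics of $\alpha$.
\end{lem}

\begin{proof}
The IEP is in $\Sigma^0_1$ because the logics are finitely axiomatised. Put
\[
\varphi_e=\No(\Rt\wedge\bn\Phi_e),\qquad \psi=\No(\Rt\wedge\Psi),
\]
adding conjuncts $p\to p$ so that the shared variables are exactly $\sigma$.

Suppose $\varphi_e\to\psi$ has no interpolant in $\Int+\alpha$. By Lemma~\ref{lem:cell}(2) and then (1), there are $w_1\equiv_\sigma w_2$ with $w_1\models\varphi_e$ and $w_2\models\Rt\wedge\Psi$. Then $w_1\models\Rt$, and so $w_1\models\Phi_e$. By (a), the run is infinite. Hence a finite run yields an interpolant $\theta$, and by (F1) $\theta^*$ is an interpolant for $\varphi_e^*\to\psi^*$ in the four modal logics.

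Suppose the run is infinite. The first root in (b) satisfies $\varphi_e^*$ and the second refutes $\psi^*$. As $d$ is arbitrary, $\varphi_e^*\to\psi^*$ has no interpolant in $\Grz\oplus\alpha^*$ or $\GL\oplus\alpha^*$. So it has none in $\Kfour\oplus\alpha^*$ or $\Sfour\oplus\alpha^*$, and by (F1) $\varphi_e\to\psi$ has none in $\Int+\alpha$.
\end{proof}

\section{Ranks and Positions}

In this section, we introduce two ways of attaching numbers to points. Ranks are read by the axioms and can vary within a cell. Positions store the coordinates of the machine and are constant on cells.

\subsection{Ranks and Tree Conditions}

Fix $K,N\ge1$ and \emph{marker variables} $m_1,\dots,m_N,r_1,\dots,r_K$. Put
\[
P_1=r_1,\quad P_{k+1}=((r_{k+1}\to P_k)\to r_{k+1})\to r_{k+1},\quad
\beta_i=\Bigl(m_i\wedge\bigwedge_{j\ne i}(m_j\to r_1)\Bigr)\to P_K.
\]
The \emph{rank} $\rk(x)$ of a point in a model is the number of $\beta_i$ false at $x$. Let $R_k$ be the description `the rank is $k$'. Rank is antitone: $x\le y$ implies $\rk(x)\ge\rk(y)$.

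\begin{defi}[tree condition]
A \emph{tree condition} consists of a finite tree with least node $o$, a number $k_v\in\{2,\dots,N\}$ for each node $v$, with $k_o=N$, and a set $E$ of pairs of nodes. A \emph{match} in a poset with a rank function is an order-preserving map $v\mapsto x_v$, not necessarily injective, with $\rk(x_v)=k_v$. The condition \emph{holds} if, for every match, $x_u\le x_v$ for some $(u,v)\in E$.
\end{defi}

The \emph{axiom} of the condition is $\No(\Theta_o)$, where the $p_v$ are fresh variables and
\begin{equation}\label{eq:theta}
\Theta_v\ =\ R_{k_v}\wedge p_v\wedge\bigwedge_{(u,v)\in E}\bn p_u\ \wedge\bigwedge_{u\text{ child of }v}\Diamond\Theta_u .
\end{equation}

\begin{lem}\label{lem:tree}
Let $\gamma$ be the axiom of a tree condition.
\begin{enumerate}
\item $\gamma$ is true in every model whose rank function satisfies the condition.
\item If an Esakia space validates $\gamma$, then the condition holds for the rank function of every admissible valuation of the marker variables.
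\item $\Int+\gamma=\Int+\gamma'$ for some $\gamma'$ built with $\wedge$ and $\to$ only.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $\Theta_o$ is true somewhere, the witnesses for its diamonds form a match. For $(u,v)\in E$, the variable $p_u$ is true at $x_u$ and false at $x_v$, so $x_u\not\le x_v$.

(2) Given a match violating the condition, interpret $p_u$ by a clopen upset that contains $x_u$ and no $x_v$ with $(u,v)\in E$. Then $x_v\models\Theta_v$ for all $v$.

(3) Up to equivalence, $\No(\Theta_v)$ is the conjunction, over all $I\subseteq\{1,\dots,N\}$ of size $k_v$, of
\[
p_v\wedge\bigwedge_{i\notin I}\beta_i\ \to\ \bigvee_{i\in I}\beta_i\vee\bigvee_{(u,v)\in E}p_u\vee\bigvee_{u\text{ child of }v}\No(\Theta_u).
\]
No disjunction occurs in an antecedent. Replace each disjunction $\bigvee_i\chi_i$ by $\bigl(\bigwedge_i(\chi_i\to q)\bigr)\to q$, with its own fresh $q$. The result follows from $\gamma$. Substituting the original disjunctions for the fresh variables gives back a formula equivalent to $\gamma$.
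\end{proof}

\subsection{Scaffolds}

To validate an axiom in a frame, we must control the ranks under all valuations. Fix $2\le\nu\le N$. A \emph{$K$-chain} is a chain of $K$ points. Chains are \emph{independent} if points from different ones are always incomparable.

\begin{defi}[scaffold]
A \emph{scaffold} is a rooted poset $X$ containing at most $\nu-2$ independent $K$-chains, with an antitone map $\kappa\colon X\to\{\nu,\dots,N\}$ that takes the value $N$ exactly at the root. Its \emph{completion} $X^+$ adds independent $K$-chains $G_1,\dots,G_N$, and puts $x\in X$ below all of $G_i$ if $i\le\kappa(x)$ and below none of it otherwise.
\end{defi}

\begin{lem}\label{lem:scaffold}
Let $(X,\kappa)$ be a scaffold.
\begin{enumerate}
\item The only family of $N$ independent $K$-chains in $X^+$ is $\{G_1,\dots,G_N\}$.
\item Under any valuation that gives some point rank $N$, we have $\rk=\kappa$ on $X$ and $\rk\le1$ elsewhere. There is such a valuation with $r_1$ false everywhere.
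\end{enumerate}
Consequently, $X^+$ validates the axiom of every tree condition that holds in $(X,\kappa)$.
\end{lem}

\begin{proof}
(1) Suppose that one of $N$ independent $K$-chains meets $X$. Then the other $N-1$ avoid $G_1,\dots,G_\nu$. Each remaining $G_i$ meets at most one of them, and at most $\nu-2$ of them lie inside $X$. So $N-1\le(N-\nu)+(\nu-2)$, which is false. Hence each of the chains is some $G_i$.

(2) Call a $K$-chain an \emph{$i$-witness} if its points satisfy $m_i$ and no other $m_j$. A refutation of $P_K$ produces a $K$-chain whose least point refutes $P_K$ and whose greatest point refutes $r_1$. So a point refuting $\beta_i$ lies below an $i$-witness whose least point also refutes $\beta_i$. Witnesses for different indices are independent. If some point has rank $N$, every index has a witness, and by (1) every choice of one witness per index gives $\{G_1,\dots,G_N\}$. Thus the $i$-witness is unique, and $\beta_i$ is false exactly at the points that see its least point. This gives the stated ranks.

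For existence, make $m_i$ true exactly on $G_i$, and $r_k$ exactly on the $k-1$ greatest points of each $G_i$. By induction, $P_k$ fails at the $k$th greatest point of $G_i$. So the root refutes all $\beta_i$.
\end{proof}

Each construction uses a list of \emph{sorts}, numbered $1,\dots,n$, and a list of \emph{kinds}, numbered $\nu,\dots,N$. Every kind has a sort. The last kind and the last sort are reserved for the root. Put
\[
\sigma=\{s,g_0,\dots,g_n\},\qquad S_k=g_k\wedge\bigwedge_{i<k}\bn g_i,\qquad \Rt=S_n .
\]
A point of a model has \emph{sort} $k$ if it satisfies $S_k$, and \emph{kind} $l$ if its rank is $l$. For a set $\mathcal K$ of kinds, the two notions are connected by
\[
\Link(\mathcal K)\ =\ R_N\wedge\Box\bigwedge_{k=1}^n\Bigl(S_k\Leftrightarrow\bigvee\{R_l\mid l\in\mathcal K\text{ has sort }k\}\Bigr).
\]
In our scaffolds, the sort of $\kappa(x)$ will also be antitone in $x$. The \emph{standard model} on $X^+$ interprets the marker variables as in Lemma~\ref{lem:scaffold}(2) and makes all of $\sigma$ true on the $G_i$. It makes $g_k$ true at $x\in X$ iff $\kappa(x)$ has sort at most $k$; the value of $s$ is given below. Its root satisfies $\Link(\mathcal K)$ whenever $\kappa[X]\subseteq\mathcal K$. The $G_i$ are isomorphic $\sigma$-models and each point of $X$ sees $G_1$, so $\sigma$-formulas cannot tell how many of them a point sees.

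\subsection{Ladders}

A \emph{ladder} is a finite or infinite sequence $a_0,a_1,\dots$ with $a_i<a_j$ iff $j\le i-2$. For a sort $D$, put
\[
\lambda_0=S_D\wedge s,\qquad \lambda_{k+1}=S_D\wedge\bn\lambda_0\wedge\dots\wedge\bn\lambda_k\wedge\bn\Diamond\lambda_k .
\]
A point $a$ of sort $D$ has \emph{level} $\lev(a)=k$ if it satisfies $\lambda_k$, and level $\infty$ if there is no such $k$. In standard models, $s$ holds in $X$ exactly at the points $a_0$ of the designated ladders. If the points of sort $D$ form such a ladder, then $\lev(a_k)=k$ by induction.

\begin{lem}\label{lem:level}
Let $a$ be a point of sort $D$ in any model.
\begin{enumerate}
\item $a$ sees a point of each finite level $k\le\lev(a)-2$.
\item If $\lev(a)=k<\infty$, then $a$ sees no point of level $k-1$ or of level greater than $k$.
\item If $a$ sees points of levels $k-2$ and $k-1$, then $\lev(a)\ge k+1$.
\end{enumerate}
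\end{lem}

\begin{proof}
(1) Otherwise $a$ would satisfy $\lambda_{k+1}$. (2) For $k=0$, use persistence of $s$. For $k>0$, no point above $a$ sees level $k-1$; now apply (1). (3) follows from (2).
\end{proof}

A point \emph{reaches} $k$ if it sees points of all levels less than $k$. It has \emph{position} $k$ if, in addition, every point of sort $D$ above it has level less than $k$. Both properties are given by $\sigma$-descriptions.

We next compare positions by universal statements. Fix a kind $\kappa_D$ of sort $D$, and let $D(x)$ be the set of points of kind $\kappa_D$ above $x$. For $x,y$ above a given point $w$ of rank $N$, and $r\ge0$, define
\begin{align*}
x\sqsubseteq_r y\quad&\text{iff}\quad \forall b_0\in D(x)\ \forall b_1,\dots,b_r\in D(w)\ \Bigl(y\le b_r\ \vee\ \bigvee_{i=1}^r b_i\le b_{i-1}\Bigr),\\
x\sqsubseteq_{-1}y\quad&\text{iff}\quad \forall b,b'\in D(x)\ \bigl(y\le b\ \vee\ y\le b'\ \vee\ b\le b'\bigr).
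\end{align*}

\begin{lem}[comparison]\label{lem:compare}
\begin{enumerate}
\item Let $r\ge-1$. If $D(w)$ is a ladder, $D(x)$ and $D(y)$ consist of its first $k$ and $l$ points, and $k+r\le l$, then $x\sqsubseteq_r y$.
\end{enumerate}
Now assume that $D(x)$ is the set of all points of sort $D$ above $x$.
\begin{enumerate}[start=2]
\item Let $r\ge0$. If $x$ reaches $k\ge2$, $D(w)$ contains points of all levels less than $k+r$, and $x\sqsubseteq_r y$, then $y$ reaches $k+r$.
\item Let $\eps\in\{0,1\}$. If $x$ reaches $k+\eps$, $y$ has position $k$, and $x\sqsubseteq_{-\eps}y$, then $x$ has position $k+\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $r\ge0$. If $b_i\not\le b_{i-1}$, then the index of $b_i$ in the ladder exceeds that of $b_{i-1}$ by at most one. If this holds for all $i$, the index of $b_r$ is less than $k+r$, and so $y\le b_r$. For $r=-1$, the set $D(x)\setminus D(y)$ has at most one element.

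(2) For $l\in\{k-2,k-1\}$, choose each $b_i$ of level $l+i$. By Lemma~\ref{lem:level}(2), $b_i\not\le b_{i-1}$. So $y$ sees levels $k+r-2$ and $k+r-1$, and by Lemma~\ref{lem:level}(1) all smaller ones.

(3) For $\eps=0$, we have $D(x)\subseteq{\uparrow}y$. For $\eps=1$, take $b\in D(x)$ of level $k$. A point $b'\in D(x)$ of greater level would falsify all three disjuncts.
\end{proof}

A \emph{tree statement} quantifies universally over a point $w$ of rank $N$ and finitely many further points. Each of these has its kind in a prescribed set and lies above $w$ or above a specified earlier point. The statement then asserts a combination of relations $\le$ and $\sqsubseteq_r$ by $\wedge$ and $\vee$. Every tree statement is equivalent to finitely many tree conditions: list the possible kinds, take a conjunctive normal form, and move the quantifiers of each $\sqsubseteq_r$, renamed apart, to the front. We usually leave $w$ implicit.

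\section{Case Study: Subframe Logics}\label{sec:subframe}

We now prove Theorem~\ref{thm:subframe}. Let $K=4$ and $\nu=7$. The sorts are, in this order, a ladder sort $D$, a sort of \emph{$j$-stamps} for each $j\in J$, the sort $\spine$, and the root sort. Kinds other than the root are pairs of a sort and a \emph{label}:
\[
(D,0),\ (D,3);\qquad (j,h)\ \text{ for } h\in\{0,1,2\};\qquad (\spine,h)\ \text{ for } h\in\{0,1,2\}\cup\Delta\cup\{\ell\}.
\]
Order the labels as $0,1,2,3$, then the commands, then $\ell$. Number the kinds by label first and sort second, with the root last; this determines $N$. Thus labels cannot increase along $\le$. Put $\kappa_D=(D,0)$.

A spine point \emph{has vector} $v\in\mathbb N^J$ if, for each $j$, all $j$-stamps above it reach $v_j$ and one of them has position $v_j$. This is a $\sigma$-description. We call spine points with a label in $\Delta$ \emph{workers}, and those with label $\ell$ \emph{carriers}. With $\mathbf 1_\flg$ the unit vector at $\flg$, put
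\[
\bar u^t=u^t-\mathbf 1_\flg,\qquad u^-=u^{t_0}-(1,\dots,1),\qquad
\eps^{\delta,1}=\eps^\delta-\mathbf 1_\flg,\qquad \eps^{\delta,2}=\eps^\delta .
\]
We give the label $\ell$ the guard $v_\flg+1\le v_\clk$. Then $\bar u^t$ satisfies this guard only, while $u^t$ does not satisfy it.

The intended behaviour is as follows. At time $t$, there are a carrier with vector $\bar u^t$ and a worker with vector $u^t$. The worker produces spine points with vectors $\bar u^{t+1}$ and $u^{t+1}$. These have labels $1$ and $2$, so they do not continue the computation. The model of $\Psi$ forces the carrier to see points in the same two cells. Condition (C3) below prevents those points from having labels $0$, $1$ or $2$, and so they are the next carrier and worker.

\subsection{The Axiom and the Input}

Let $\Gap(h,h',i,j,r)$ be the following tree statement: for all spine points $x\le y$ with labels $h$ and $h'$, all $i$-stamps $c$ with label $0$, and all $j$-stamps $c'\ge y$,
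\[
x\le c\quad\text{or}\quad c\sqsubseteq_{r+1}c'.
\]
Its intended meaning is that coordinate $j$ at $y$ exceeds coordinate $i$ at $x$ by at least $r$. We impose the following tree statements, for all $\delta\in\Delta$, $j\in J$ and $b\in\{1,2\}$.

\begin{enumerate}[label=(C\arabic*)]
\item For all spine points $x,y$ and $\clk$-stamps $c\ge x$, all with label $0$: $x\le y$ or $y\le c$.
\item $\Gap(h,h,i,j,r)$, for each $h\in\Delta\cup\{\ell\}$ and each constraint $v_i+r\le v_j$ in its guard.
\item $\Gap(\ell,h,\clk,\clk,2)$, for $h\in\{0,1,2\}$.
\item $\Gap(\delta,b,j,j,\eps^{\delta,b}_j)$.
\item For all workers $x$ with label $\delta$ and all $j$-stamps $c,c'\ge x$ such that $c'$ has label $b$: $c'\sqsubseteq_{-\eps}c$, where $\eps=\eps^{\delta,b}_j$.
\item For all workers $x$, all $a\ge x$ of kind $(D,3)$, and all $\clk$-stamps $c$ with label $0$: $x\le c$ or $c\sqsubseteq_1a$.
\item For all workers $x$, all $a\ge x$ of kind $(D,3)$, and all $\clk$-stamps $c\ge x$: $a\sqsubseteq_0c$.
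\end{enumerate}

By Lemma~\ref{lem:tree}(3), their axioms can be replaced by one formula in $\wedge$ and $\to$. Such a formula is equivalent to a conjunction of implicational formulas $\gamma_1,\dots,\gamma_k$. With $q$ fresh, the formula
\[
\alpha_1=\bigl(\gamma_1\to(\gamma_2\to\cdots(\gamma_k\to q)\cdots)\bigr)\to q
\]
axiomatises the same logic.

The description $\Phi_e$ is the conjunction of $\Link(\text{all kinds})$ with the following statements about points above the current one.
\begin{enumerate}[label=(I\arabic*)]
\item Every worker sees points of kinds $(\spine,1)$, $(\spine,2)$ and $(D,3)$. For $b\in\{1,2\}$, every point of kind $(\spine,b)$ sees a point of each kind $(j,b)$.
\item There are spine points with label $0$ and vector $u^-$, with label $\ell$ and vector $\bar u^{t_0}$, and with label $\delta^{t_0}$ and vector $u^{t_0}$.
\item There are points of kind $(D,0)$ of all levels up to $t_0$.
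\end{enumerate}
The description $\Psi$ is $\Link(\mathcal K_0)$, written with a fresh copy of the marker variables, where $\mathcal K_0$ consists of the root kind and the kinds with label $0$.

\subsection{From a Common Cell to an Infinite Run}

\begin{lem}\label{lem:suba}
Hypothesis \textup{(a)} of Lemma~\ref{lem:reduction} holds for $\alpha_1$.
\end{lem}

\begin{proof}
Let $w_1,w_2$ be as in (a). By Lemma~\ref{lem:tree}(2), conditions (C1)--(C7) hold for both copies of the marker variables. Unless stated otherwise, points lie above $w_1$ and labels refer to the first copy. As labels cannot increase, stamps see no points of kind $(D,3)$. So Lemma~\ref{lem:compare}(2,3) applies whenever the left-hand point is a stamp.

\begin{cla}\label{cla:transfer}
If spine points $x,y$ have vectors $v,v'$ with $v_\clk<v'_\clk$, then $x$ sees a point in the cell of $y$.
\end{cla}

\begin{proof}
Take $x'\equiv_\sigma x$ and $y'\equiv_\sigma y$ above $w_2$. Then $x'$ sees a $\clk$-stamp $c$ of position $v_\clk$, and $y'$ does not see $c$. By $\Psi$, all three points have label $0$ for the second copy of the markers. So (C1) gives $x'\le y'$, and Lemma~\ref{lem:cell}(1) applies.
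\end{proof}

\begin{cla}\label{cla:zero}
If a spine point has a vector with clock at least $t_0$, then each stamp and each point of sort $D$ above it shares its cell with a point with label $0$.
\end{cla}

\begin{proof}
By Claim~\ref{cla:transfer} and Lemma~\ref{lem:cell}(1), the point with label $0$ and vector $u^-$ from (I2) sees a member of that cell. This member also has label $0$.
\end{proof}

\begin{cla}\label{cla:gap}
Suppose $\Gap(h,h',i,j,r)$ holds, $x\le y$ are spine points with labels $h,h'$, and $x$ has vector $v$ with $v_i\ge3$. Suppose that the points with label $0$ include an $i$-stamp of position $v_i-1$ and points of all levels less than $v_i+r$. Then every $j$-stamp above $y$ reaches $v_i+r$.
\end{cla}

\begin{proof}
The point $x$ does not see that $i$-stamp. Apply Lemma~\ref{lem:compare}(2).
\end{proof}

We show by induction on $t\ge t_0$ that $u^t$ and $\delta^t$ exist and that
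\begin{enumerate}[label=(\roman*)]
\item there are a carrier $z$ with vector $\bar u^t$ and a worker $x$ with label $\delta^t$ and vector $u^t$;
\item there are points with label $0$ of all levels up to $t$;
\item for each $j$, there are $j$-stamps with label $0$ of all positions from $u^-_j$ to $u^t_j$.
\end{enumerate}
For $t=t_0$, use (I2), (I3) and Claim~\ref{cla:zero}. Assume (i)--(iii) for $t$, and put $\delta=\delta^t$.

\smallskip\noindent\emph{The next level.}
By (iii), there is a $\clk$-stamp with label $0$ and position $t-1$, and $x$ does not see it. By (C6) and Lemma~\ref{lem:compare}(2), every point of kind $(D,3)$ above $x$ reaches $t$. By Lemma~\ref{lem:level}(3), it has level at least $t+1$. Take such a point $a$, using (I1). If $\lev(a)>t+1$, then $a$ sees a point of level $t$, which must therefore have label $0$. By (C7), this point is seen by a $\clk$-stamp of position $t$, which is impossible. So $\lev(a)=t+1$, and Claim~\ref{cla:zero} gives (ii) for $t+1$.

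\smallskip\noindent\emph{The next vectors.}
By (I1), $x$ sees spine points $y^1,y^2$ with labels $1,2$. By (C4) and Claim~\ref{cla:gap}, all $j$-stamps above $y^b$ reach $u^t_j+\eps^{\delta,b}_j$. One of them has label $b$. Compare it, by (C5), with a $j$-stamp of position $u^t_j$ above $x$. Lemma~\ref{lem:compare}(3) shows that it has position $u^t_j+\eps^{\delta,b}_j$. Hence $y^1$ has vector $\bar u^{t+1}$ and $y^2$ has vector $u^{t+1}$. As increments are at most one, Claim~\ref{cla:zero} gives (iii) for $t+1$.

\smallskip\noindent\emph{The next carrier and worker.}
By Claim~\ref{cla:transfer}, $z$ sees points $z'\equiv_\sigma y^1$ and $x'\equiv_\sigma y^2$. If one of them had label $0$, $1$ or $2$, then all $\clk$-stamps above it would reach $t+2$, by (C3), Claim~\ref{cla:gap} and (ii) for $t+1$. But its clock is $t+1$. So both labels lie in $\Delta\cup\{\ell\}$. By (C2), Claim~\ref{cla:gap}, and (ii) and (iii) for $t+1$, the vector of each of these points satisfies the guard of its label. Thus $z'$ is a carrier, and the label of $x'$ is a command applicable to $u^{t+1}$. This gives $\delta^{t+1}$ and (i) for $t+1$.
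\end{proof}

\subsection{From an Infinite Run to Finite Models}

\begin{lem}\label{lem:subb}
Hypothesis \textup{(b)} of Lemma~\ref{lem:reduction} holds for $\alpha_1$.
\end{lem}

\begin{proof}
Fix $d$ and the choice of accessibility relation. A \emph{$d$-type} is the set of modal $\sigma$-formulas of depth at most $d$ true at some point. Choose $T$ such that $T-t_0$ exceeds the finite number of $d$-types.

\smallskip\noindent\emph{The second model.}
Let $Q$ consist of a root and the following points, all with label $0$:
\begin{itemize}
\item a ladder $a_0,\dots,a_T$ of sort $D$;
\item $j$-stamps $c^j_k$, for $j\in J$ and $2\le k\le T$, where $c^j_k$ lies strictly below exactly $a_0,\dots,a_{k-1}$;
\item one spine point for each of the vectors $u^-$ and $\bar u^t,u^t$, $t_0\le t\le T$.
\end{itemize}
We denote these spine points by their vectors, and call $\{\bar u^t,u^t\}$ \emph{layer} $t$. The spine point $v$ lies strictly below the ladder, the stamps $c^j_k$ with $k\ge v_j$, and the spine points with a greater clock. This is a partial order, since a greater clock implies that no coordinate is smaller.

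In the standard model on $Q^+$, the set of $d$-types realised in layers $t,\dots,T$ can only shrink as $t$ grows. So there is $t^*$ with $t_0\le t^*\le T-2$ such that
\begin{equation}\label{eq:cut}
\text{each $d$-type realised in layer $t^*+1$ is also realised in a later layer.}
\end{equation}

\smallskip\noindent\emph{The first model.}
Obtain $M$ from $Q$ by adding, for $t_0\le t\le t^*$, the following points $p$. Each is a copy of a point $\pi(p)\in Q$ of the same sort; we let $\pi$ be the identity on $Q$.
\[
\begin{array}{c|cccccc}
p & z_t & x_t & y^1_t & y^2_t & c^{j,b}_t & a'_t\\ \hline
\text{label} & \ell & \delta^t & 1 & 2 & b & 3\\
\pi(p) & \bar u^t & u^t & \bar u^{t+1} & u^{t+1} & c^j_k & a_{t+1}
\end{array}
\]
Here $j\in J$, $b\in\{1,2\}$, and $k$ is the $j$th coordinate of $\pi(y^b_t)$. The root lies below all new points, and the rest of $Q$ remains an upset. The strict order among new points is the transitive closure of
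\[
z_t<z_{t+1},\ x_{t+1}\quad(t<t^*),\qquad x_t<y^1_t,\ y^2_t,\ a'_t,\qquad y^b_t<c^{j,b}_t .
\]
For a new point $p$ and $q\in Q$, put $p<q$ iff $\pi(p)<q$, \emph{except} that $z_t$ is not below the points of layer $t+1$ in $Q$.

In all cases, $p<p'$ implies $\pi(p)<\pi(p')$. No point of $Q$ lies strictly between layers $t$ and $t+1$, so the exception does not affect transitivity. Sorts and labels are antitone. A chain consisting of new points other than carriers has at most three elements. The remaining points are covered by five chains: the root with the carriers, two chains in the spine of $Q$, and two in the ladder. The only points left over are the stamps of $Q$, and a chain that avoids the five chains contains at most one worker, one $y^b_t$, and one stamp or $a'_t$. So every $4$-chain meets one of the five chains, and $M$ and $Q$ are scaffolds.

\smallskip\noindent\emph{The conditions.}
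In the standard models, points have the levels, positions and vectors indicated by their $\pi$-images. Hence the roots of $M^+$ and $Q^+$ satisfy $\Phi_e$ and $\Psi$. Condition (C1) holds in both scaffolds: if $x\not\le y$, then the clock of $y$ is at most that of $x$. The other conditions are vacuous in $Q$.

In $M$, a spine point with vector $v$ sees all $c^i_k$ with $k\ge v_i$. By Lemma~\ref{lem:compare}(1), $\Gap(h,h',i,j,r)$ therefore holds provided that $v_i+r\le v'_j$ for all spine points $x\le y$ with labels $h,h'$ and vectors $v,v'$. This is so for (C2), since every worker and carrier satisfies its guard and vectors do not decrease along $\le$. It is so for (C3), since the spine points with labels $0,1,2$ above $z_t$ have clock at least $t+2$. It is so for (C4), since $y^b_t$ is the only spine point with label $b$ above $x_t$. Likewise, $c^{j,b}_t$ and $a'_t$ are the only points of their kinds above $x_t$, and $D(a'_t)=\{a_0,\dots,a_{t-1}\}$. So (C5)--(C7) follow from Lemma~\ref{lem:compare}(1). By Lemma~\ref{lem:scaffold}, $M^+$ and $Q^+$ validate $\alpha_1$.

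\smallskip\noindent\emph{Agreement up to depth $d$.}
The map $\pi$ preserves $\sigma$-variables and the strict order. Suppose $\pi(p)<q$ in $Q$. Then there is $p'>p$ such that $\pi(p')$ and $q$ have the same $d$-type in $Q^+$. Indeed, we can take $p'=q$ unless $p=z_t$ and $q$ is in layer $t+1$. In that case, take $z_{t+1}$ or $x_{t+1}$ if $t<t^*$, and use~\eqref{eq:cut} if $t=t^*$. Successors in the chains $G_i$ are matched on either side by the corresponding points of $G_1$. By induction on $k\le d$, each $p\in M$ agrees with $\pi(p)$ on modal $\sigma$-formulas of depth at most $k$. In particular, the two roots agree up to depth $d$.
\end{proof}

As $\alpha_1$ is implicational, Lemmas~\ref{lem:reduction}, \ref{lem:suba} and~\ref{lem:subb} prove Theorem~\ref{thm:subframe}.

\section{Case Study: Logics of Finite Width}\label{sec:width}

The stamps of Section~\ref{sec:subframe} form arbitrarily large antichains. To bound the width, we let the axioms demand new points. We now take $K=1$ and replace $r_1$ by $\bot$, so that $\beta_i=\neg(m_i\wedge\bigwedge_{j\ne i}\neg m_j)$. Lemmas~\ref{lem:tree}(1,2) and~\ref{lem:scaffold} remain true, with the same proofs.

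\subsection{Extension Rules}

\begin{defi}[rule]
A \emph{rule} consists of the data of a tree condition, a set $V$ of its nodes, a kind $\kappa_D$ and a \emph{target} kind $k$. It \emph{holds} if, for every match with $D(x_v)\ne\emptyset$ for all $v\in V$, either $x_u\le x_v$ for some $(u,v)\in E$, or there is a \emph{witness} $y\ge x_o$ of kind $k$ with
\[
U\subseteq D(y)\subseteq U\cup\{y\},\qquad\text{where } U=\bigcup_{v\in V}D(x_v).
\]
\end{defi}

Take fresh variables $p$, $q_{v,i}$ and $q'_i$, for $v\in V$ and $1\le i\le N$. Define $\Theta'_v$ by the recursion~\eqref{eq:theta}, adding for $v\in V$ the conjuncts $\Box(R_{\kappa_D}\Rightarrow p)$ and $\Diamond(R_{\kappa_D}\wedge\bn q_{v,i})$ for all $i$. Put
\[
\Xi=R_k\wedge\bigwedge_i\Bigl(q'_i\vee\Box(R_{\kappa_D}\wedge q'_i\Rightarrow p)\Bigr).
\]
The \emph{axiom} of the rule is $\No\bigl(\Theta'_o\wedge\bn\Diamond(\Xi\wedge\bigwedge_{v,i}\bn q_{v,i})\bigr)$.

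\begin{lem}\label{lem:rule}
The axiom is true in every model whose rank function satisfies the rule. If an Esakia space of width at most $N$ validates the axiom, then the rule holds for the rank function of every admissible valuation.
\end{lem}

\begin{proof}
If $\Theta'_o$ is true at $x_o$, we obtain a match that requires a witness $y$, and $p$ holds throughout $U$. Since $y$ sees all of $U$, it refutes each $q_{v,i}$. If $y$ refutes $q'_i$, then all points of $D(y)$ satisfying $q'_i$ differ from $y$ and so lie in $U$. Thus $y\models\Xi$, which proves the first claim.

For the second, take a match violating the rule, and interpret the $p_v$ as in Lemma~\ref{lem:tree}(2). The set $Y$ of points $y\ge x_o$ of kind $k$ with $U\subseteq{\uparrow}y$ is closed. Let $y_1,\dots,y_l$, with $0\le l\le N$, be its maximal points. None is a witness, so there are $b_i\in D(y_i)\setminus(U\cup\{y_i\})$. For $i\le l$, interpret $q'_i$ by a clopen upset containing $b_i$ but not $y_i$; the other $q'_i$ are arbitrary. Interpret $p$ by a clopen upset containing all $x_v$ with $v\in V$ but no $b_i$. Each $y\in Y$ lies below some $y_i$ and hence refutes $\Xi$.

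For $v\in V$, list the minimal points of the non-empty closed set $D(x_v)$ as $a_{v,1},\dots,a_{v,N}$, with repetitions if needed. The closed set $Z=\{y\ge x_o\mid y\models\Xi\}$ is disjoint from $Y$. So each $y\in Z$ fails to see some $a_{v,i}$, and lies in a clopen upset omitting that point. By compactness, we can interpret the $q_{v,i}$ by clopen upsets that together cover $Z$, with $a_{v,i}\not\models q_{v,i}$. The axiom now fails at $x_o$.
\end{proof}

\subsection{The Axiom and Small Models}

The sorts are, in this order, two ladder sorts $A$ and $B$, an auxiliary sort $H$, a sort of \emph{$j$-records} for each $j\in J$, a \emph{switch} sort, and the root sort. A $j$-record stores a time as its $A$-position and the value of coordinate $j$ as its $B$-position. Each sort has one kind, except that the switch sort has two, $\sw_1$ and $\sw_2$. Number the kinds in the order of their sorts, starting from $\nu=|J|+9$; this determines $N$.

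Let $\alpha_2$ be the conjunction of $\mathit{bw}_N$ and the axioms of the following tree statements and rules. All points lie above a point $w$ of rank $N$.

\begin{enumerate}[label=(W\arabic*)]
\item $w$ does not see points of both kinds $\sw_1$ and $\sw_2$. (Here $E=\emptyset$.)
\item For all choices of $j$-records $x_j,y_j$, $j\in J$, either $y_j\sqsubseteq^A_0x_i$ or $x_i\sqsubseteq^A_2y_j$ for some $i,j$, or there is $\delta\in\Delta$ such that
\begin{itemize}
\item $x_i\sqsubseteq^B_rx_j$ for each constraint $v_i+r\le v_j$ in the guard of $\delta$, and
\item $x_j\sqsubseteq^B_{\eps}y_j$ and $y_j\sqsubseteq^B_{-\eps}x_j$ for each $j$, where $\eps=\eps^\delta_j$.
\end{itemize}
\item Let $(D,k)$ be $(A,H)$, $(B,H)$, or $(A,j)$ with $j\in J$. If $w$ sees a point of kind $\sw_1$, then, for all incomparable $a,a'\in D(w)$, there is $y$ of kind $k$ with $D(y)=D(a)\cup D(a')$.
\item Let $D\in\{A,B\}$. If $w$ sees a point of kind $\sw_2$, then, for each $x$ of kind $H$ with $D(x)\ne\emptyset$, there is $y\in D(w)$ with $D(x)\subseteq D(y)\subseteq D(x)\cup\{y\}$.
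\end{enumerate}

The witnesses of (W3) trigger (W4), and conversely. Condition (W1) prevents this from happening in one rooted frame.

\begin{lem}\label{lem:small}
The five logics of $\alpha_2$ have the polynomial model property and are \coNP-complete.
\end{lem}

\begin{proof}
Consider a rooted Esakia space, possibly finite, of width at most $N$. Let $\fin(x)$ be the number of final points above $x$. A point refutes $\beta_i$ iff it sees a final point satisfying $m_i$ and no other $m_j$. So, if some point has rank $N$ under a valuation, there are exactly $N$ final points and $\rk=\fin$. Conversely, if there are $N$ final points, separating them by clopen upsets gives a valuation with $\rk=\fin$. By Lemmas~\ref{lem:tree} and~\ref{lem:rule},
\begin{equation}\label{eq:fin}
\text{the space validates $\alpha_2$ iff (W1)--(W4) hold with $\fin$ as the rank function.}
\end{equation}

Let $\chi\notin\Int+\alpha_2$, and take the part of the canonical model generated by a point refuting $\chi$. Let $F_0$ consist of the root, the final points and, for each subformula of $\chi$, the maximal points refuting it. As the width is bounded, $|F_0|=O(|\chi|)$. Obtain $F$ by adding one witness for each match in $F_0$ for which (W3) or (W4) requires one in the full model. Then $F$ has polynomial size. If $\eta\to\eta'$ is a subformula of $\chi$, each maximal point refuting it satisfies $\eta$ and refutes $\eta'$. Hence restriction to $F$ preserves the truth values of all subformulas of $\chi$.

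Restriction also preserves $\fin$, and therefore the universal conditions (W1) and (W2). If no point has $\fin=N$, the rules are vacuous. Otherwise the root has $\fin=N$, and by (W1) one of (W3) and (W4) has no matches at all. The witnesses of (W3) have kinds $H$ and $j$, which do not occur in its matches. The witnesses of (W4) have kinds $A$ and $B$, which do not occur in its matches. So every match of a rule in $F$ already lies in $F_0$, and its witness remains a witness after restriction. By~\eqref{eq:fin}, $F$ validates $\alpha_2$.

For the modal logics, start from a point-generated submodel of the modal canonical model. Its clusters form the Esakia space dual to its algebra of admissible upsets, and this space validates $\alpha_2$. For each subformula $\eta$ of $\chi$, select a point refuting $\eta$ from each maximal cluster containing such a point. Every point refuting $\eta$ equals or sees a selected one. Above $\Grz$ and $\GL$, the selected points form singleton clusters, and above $\GL$ they are irreflexive~\cite{Fine85,CZ}. Add one point from the root cluster, each final cluster and each witness cluster required above, unless that cluster is already represented. In the case of $\GL$, delete all loops; this removes no edge to a point selected for a subformula. The resulting finite model preserves the truth values of subformulas of $\chi$. Its frame validates the base logic and, by the preceding argument and (F1), also $\alpha_2^*$.

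The base frame conditions, the width bound and (W1)--(W4) can be checked in polynomial time, as $N$ is fixed. So the logics are in \coNP. They are consistent, and hence \coNP-hard: a Boolean formula is classically unsatisfiable iff its negation belongs to the logic, by Glivenko's theorem in the intuitionistic case.
\end{proof}

\subsection{Alternation within a Cell}

Let $\Phi_e$ be the conjunction of $\Link(\text{all kinds})$, $\Diamond R_{\sw_1}$, and a description saying that the current point sees levels $0,1,2$ in both $A$ and $B$ and, for each $j$, a $j$-record of $A$-position $2$ and $B$-position $u^{t_0}_j$. Let $\Psi$ be $\Link(\text{all kinds})\wedge\Diamond R_{\sw_2}$, written with fresh marker variables.

\begin{lem}\label{lem:widthab}
Hypotheses \textup{(a)} and \textup{(b)} of Lemma~\ref{lem:reduction} hold for $\alpha_2$.
\end{lem}

\begin{proof}
(a) Let $D\in\{A,B\}$. We first show that $w_1$ sees all finite levels in $D$. Suppose that it sees the levels up to $k\ge2$. Points of levels $k-2$ and $k-1$ are incomparable, and together see exactly the levels less than $k$, by Lemma~\ref{lem:level}. So (W3) gives a point of sort $H$ and $D$-position $k$ above $w_1$. As $w_1\equiv_\sigma w_2$, there is also such a point $x$ above $w_2$. Let $y$ be its witness from (W4). Then $y$ sees levels $k-2$ and $k-1$, so $\lev(y)\ge k+1$. Since $D(y)\subseteq D(x)\cup\{y\}$, it sees no point of level $k$, and hence $\lev(y)=k+1$. Therefore $w_1$ also sees level $k+1$.

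By (W3), $w_1$ now sees $j$-records of every $A$-position $k\ge2$. We show by induction on $k$ that $v=u^{t_0+k-2}$ exists and that there are $j$-records $x_j$ of $A$-position $k$ and $B$-position $v_j$. For $k=2$, this is part of $\Phi_e$. Given the $x_j$, take $j$-records $y_j$ of $A$-position $k+1$. By Lemma~\ref{lem:compare}(2), neither $y_j\sqsubseteq^A_0x_i$ nor $x_i\sqsubseteq^A_2y_j$ holds. So (W2) provides a command $\delta$. By Lemma~\ref{lem:compare}(2), $v$ satisfies its guard and $y_j$ reaches $v_j+\eps^\delta_j$ in $B$. By Lemma~\ref{lem:compare}(3), this is the $B$-position of $y_j$. Thus the run is infinite.

(b) Let $X_i$, for $i=1,2$, consist of a root, a switch of kind $\sw_i$, two infinite ladders of sorts $A$ and $B$, and, for each $k\ge2$,
\begin{itemize}
\item a point $h_k$ of sort $H$, below the first $k$ points of each ladder and all $h_l$ with $l<k$;
\item for each $j$, a $j$-record $x^j_k$, below the first $k$ points of $A$, the first $u^{t_0+k-2}_j$ points of $B$, and all $x^j_l$ with $l<k$.
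\end{itemize}
There are no other relations. The order is transitive because the run is monotone. Its width is at most $|J|+6$, so $X_i$ is a scaffold. By Lemma~\ref{lem:scaffold}(1), $X_i^+$ has only one antichain of size $N$, and hence none of size $N+1$. Each non-root point sees finitely many points, so there are no infinite ascending chains.

Condition (W1) is clear. By Lemma~\ref{lem:compare}(1), one of the first two alternatives of (W2) holds unless all $x_j$ have the same $A$-position $k$ and all $y_j$ have $A$-position $k+1$. In that case, the command $\delta^{t_0+k-2}$ is as required. The incomparable pairs of a ladder are $\{a_{k-2},a_{k-1}\}$, for $k\ge2$, and $h_k$ and $x^j_k$ are their witnesses for (W3). The witness for $h_k$ in (W4) is $a_{k+1}$. So $X_i^+$ validates $\alpha_2$, by Lemmas~\ref{lem:scaffold} and~\ref{lem:rule}.

The roots of the standard models on $X_1^+$ and $X_2^+$ satisfy $\Phi_e$ and $\Psi$, respectively. Over $\sigma$, these models differ only in the number of indistinguishable final points above the switch. They are therefore $\sigma$-bisimilar for both $\le$ and $<$.
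\end{proof}

Lemmas~\ref{lem:reduction}, \ref{lem:small} and~\ref{lem:widthab} prove Theorem~\ref{thm:width}.

\subsection{Subframe Logics of Finite Width}

We close by showing that no superintuitionistic logic can serve for both theorems.

\begin{prop}\label{prop:both}
The IEP is in \coNP{} for every finitely axiomatisable superintuitionistic subframe logic $L$ of finite width.
\end{prop}

\begin{proof}
Let $L$ have width at most $N$, and suppose $\varphi\to\psi$ has no interpolant. By Lemma~\ref{lem:cell}, there are $w_1\equiv_\sigma w_2$ with $w_1\models\varphi$ and $w_2\not\models\psi$. Let $F_i$ consist of $w_i$ and, for each subformula of $\varphi$ or $\psi$, the maximal points above $w_i$ refuting it. For each cell $C$ meeting $F_1\cup F_2$, add to both $F_i$ the maximal points of the closed set $C\cap{\uparrow}w_i$. There are at most $N$ of these, and no new cell is met.

The resulting models have linear size and preserve the truth values of subformulas. Their frames validate $L$ by (F2). By Lemma~\ref{lem:cell}(1) and the choice of maximal points, $\equiv_\sigma$ is a bisimulation between them. Conversely, any such pair of models excludes an interpolant. The pair can be guessed and checked in polynomial time: a rooted poset of size $k$ and width at most $N$ has at most $(k+1)^N$ upsets, and the axioms of $L$ are fixed.
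\end{proof}

\section{Conclusion}

Finite axiomatisability and the finite model property do not make interpolant existence decidable, even for subframe logics or for \coNP-complete logics of finite width. Our constructions leave the following questions open.
\begin{enumerate}
\item What is the least width at which a decidable, finitely axiomatisable transitive logic can have an undecidable IEP? It is at least two by~\cite{KWZlinear}. Our bound depends on the size of a universal machine and has not been optimised.
\item Does Proposition~\ref{prop:both} extend to non-canonical modal subframe logics of finite width, such as $\GL\oplus\mathit{bw}_N^*$?
\item The axioms $\alpha_1$ and $\alpha_2$ were designed for the reduction. Is the IEP undecidable for a familiar decidable logic, such as the Kreisel--Putnam logic or a logic of bounded branching?
\end{enumerate}

\end{document}
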